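# Coherent Backscattering in Fock Space beyond the Factor of Two: Exact Semiclassical Asymptotics for Interacting Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coherent backscattering peak of $N$ interacting bosons on $L$ sites in the limit $N\to\infty$ at fixed time, with all caustics included. Under explicit nondegeneracy conditions on the mean-field flow, the averaged return probability is $N^{1-L}[a\ln N+b+o(1)]$. We express both constants, the line shape and the gauge-field dependence through classical trajectories. The logarithm comes from bifurcations of self-retracing trajectories, where the classical return probability diverges and the factor-of-two rule fails. We prove the conditions for every Bose-Hubbard model subject to sufficiently weak random switching pulses. For static chains and rings with Gaussian or sufficiently wide uniform on-site disorder, we prove a logarithmic lower bound without any dynamical assumption.

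---

A wave that returns to its source interferes constructively with the wave that has travelled the same path backwards. This effect survives a disorder average and is known as coherent backscattering (CBS). Engl *et al.* [1] found its many-body counterpart, in which the paths are solutions of the Gross-Pitaevskii equation (GPE) and the source is a Fock state. With time-reversal invariance, they predicted the averaged transition probability

$$\bar P(\mathbf m,\mathbf n)\simeq(1+\delta_{\mathbf m,\mathbf n})\,\bar P^{\rm cl}(\mathbf m,\mathbf n),\tag{1}$$

where $\bar P^{\rm cl}$ is the classical (truncated Wigner) probability.

Later work refined this picture. Reference [2] wrote the interference term formally as a Fourier integral over returning trajectories. References [2,3] noted that self-retracing trajectories have no distinct partner and should lower the enhancement. Discrete symmetries were incorporated in Ref. [4], and Ref. [5] is a recent review. The treatments of CBS in Refs. [1–3] use isolated-trajectory amplitudes and discard the unpaired terms heuristically. The disorder average, however, passes through caustics, where these amplitudes diverge.

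In this paper we carry out the average through the caustics and prove an asymptotic formula that replaces Eq. (1) at fixed time. Time reversal makes one class of caustics nonintegrable, which produces a term proportional to $\ln N$. The closest precedents are optical: Berry's analysis of intensity moments dominated by caustics [6], and Jakeman's logarithmic enhancement for double passage through a phase screen [7]. Pitchfork bifurcations of closed orbits [8] and caustics in Fock space [9] are also known. What we add is the logarithm in many-body CBS, the constant that accompanies it, and a proof that the discarded interference terms vanish.

We set $\hbar=1$ and $d=L-1$, and consider

$$\hat H=\sum_{\alpha\beta}h_{\alpha\beta}\hat a_\alpha^\dagger\hat a_\beta+\frac1{2N}\sum_{\alpha\beta\alpha'\beta'}V_{\alpha\beta\alpha'\beta'}\hat a^\dagger_\alpha\hat a^\dagger_\beta\hat a_{\alpha'}\hat a_{\beta'}.\tag{2}$$

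The main example is the Bose-Hubbard (BH) model

$$\hat H_{\rm BH}=\sum_\alpha\Big[\epsilon_\alpha\hat n_\alpha+\frac g{2N}\hat n_\alpha(\hat n_\alpha-1)\Big]-J\sum_\alpha\big(e^{i\phi}\hat a^\dagger_\alpha\hat a_{\alpha+1}+{\rm h.c.}\big).\tag{3}$$

The coefficients depend smoothly on a gauge phase $\phi$ and on random parameters $\lambda\in\mathbb R^p$, whose density $w$ is smooth and compactly supported. They may be piecewise constant in time, provided that $\hat H(t-s;\phi)=\hat H(s;-\phi)^{\sf T}$ in the Fock basis. The static model (3) has this property.

We study the average of $P(\mathbf m,\mathbf n)=|\langle\mathbf m|\hat U(t)|\mathbf n\rangle|^2$ for

$$\mathbf n=N\rho+O(1),\qquad\mathbf m=\mathbf n+k,\qquad\phi=f/N,$$

where $t,k,f$ and the filling fractions $\rho_\alpha>0$ are fixed.

The classical limit is the GPE $i\dot\psi=\partial H/\partial\psi^*$ at $\phi=0$, with $|\psi|=1$ and $\psi_\alpha=\sqrt{I_\alpha}e^{i\theta_\alpha}$. We measure phases relative to site 1 and omit that site, so $I,\theta,k$ have $d$ components. A trajectory $\gamma$ with $I^{\rm i}=\rho$ is labelled by $(\theta,\lambda)$, where $\theta=\theta^{\rm i}$. It carries the quantities

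$$\begin{gathered}\Delta=I^{\rm f}-I^{\rm i},\qquad y=\theta^{\rm f}+\theta^{\rm i}\pmod{2\pi},\qquad B=\partial\Delta/\partial\theta,\\ \xi=-\int_0^t\partial_\lambda H\,ds,\qquad\mathcal J=-2\int_0^t\partial_\phi H\,ds.\end{gathered}\tag{4}$$

Time reversal $\mathcal T:\psi(s)\mapsto\psi^*(t-s)$ preserves $\xi$ and changes the signs of $\Delta$, $y$ and $\mathcal J$.

Let $Z=\{\Delta=0\}$ be the set of returning trajectories. Its subset $S=\{\Delta=y=0\}$ consists of the self-retracing ones, for which $\psi(t/2)$ is real up to a global phase. We call $\gamma\in S$ *bifurcating* if some phase displacement $\omega\ne0$ returns unchanged:

$$B\omega=0,\qquad(\partial\theta^{\rm f}/\partial\theta)\,\omega=\omega.\tag{5}$$

We call $\gamma\in Z$ *exceptional* if it shares $(\lambda,\xi)$ with a returning trajectory other than $\gamma$ and $\mathcal T\gamma$. The ensemble is *regular* if the following hold over the support of $w$.

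- **(R1)** On $Z\setminus S$, the differential of $\Delta(\theta,\lambda)$ has rank $d$.
- **(R2)** On $S$, the map $(\theta,\lambda)\mapsto\psi(t/2)$ is transversal to the real fields, modulo the global phase. Thus $S$ is a manifold.
- **(R3)** For any two nonzero solutions $\omega,\omega'$ of Eq. (5), possibly equal, $\omega'\cdot B\omega$ has nonzero differential along $S$.
- **(R4)** The closure of the exceptional set has zero $p$-dimensional measure and contains no bifurcating trajectory.

The first three are transversality conditions, and the last excludes further symmetries. They allow caustics of any corank and do not require chaos.

The classical weight of the trajectories that have a distinct partner is the measure

$$d\nu=(2\pi)^{-d}\,w(\lambda)\,\delta(\Delta)\,d\theta\,d\lambda\quad\text{on }Z\setminus S.\tag{6}$$

For the self-retracing ones we introduce the regularized weight

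$$p_{\rm sr}(\eta)=\int\frac{w(\lambda)\,d\lambda}{(2\pi)^d}\sum_{\gamma\in S}\big|\det\partial_\theta(\Delta+i\eta y)\big|^{-1}.\tag{7}$$

Where $S$ is not a graph over $\lambda$, this means integration against the quotient density $d\theta\,d\lambda/|d^d(\Delta+i\eta y)|$ on $S$.

Our main result, proved in the Supplementary material, is that for every regular ensemble

$$\boxed{\,N^d\,\bar P(\mathbf n+k,\mathbf n)=a\ln N+b-\int\big[1-\cos(k\cdot y+f\mathcal J)\big]\,d\nu+o(1).\,}\tag{8}$$

The integral converges, and the constants are the finite limits

$$a=\lim_{\eta\to0}\frac{\nu(|y|>\eta)}{\ln(1/\eta)},\qquad b=\lim_{\eta\to0}\Big[2\nu(|y|>\eta)+p_{\rm sr}(\eta)+a\ln\frac{e^{\gamma_E}\eta^3}{2}\Big].\tag{9}$$

Here $\gamma_E$ is Euler's constant and $|y|$ is the distance from zero on the torus. Moreover, $a>0$ if and only if some bifurcating trajectory has $w(\lambda)>0$. The phase $k\cdot y$ is the one that appears in Ref. [2], and $f\mathcal J$ is the analogue of the flux phase in ballistic weak localization [10].

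Equation (8) describes two regimes. If $a=0$, the classical return density $p_{\rm cl}=\nu(Z\setminus S)+p_{\rm sr}(0)$ is finite, and at $f=0$

$$N^d\bar P(\mathbf n,\mathbf n)\to2p_{\rm cl}-p_{\rm sr}(0).\tag{10}$$

This establishes the reduction anticipated in Refs. [2,3]. Equation (1) follows near the peak if, in addition, $p_{\rm sr}(0)$ is negligible and $y$ is uniformly distributed under $\nu$.

If $a>0$, then $\nu$ has infinite mass, so **the classical return density that Eq. (1) would double is infinite**. The quantum return probability exceeds the inverse Hilbert-space dimension by the unbounded factor $a\ln N/d!$. The peak also extends beyond the initial state, since $\bar P(\mathbf n+k,\mathbf n)/\bar P(\mathbf n,\mathbf n)\to1$ for every fixed $k$.

We prove the following three statements about specific models. None assumes anything about the dynamics.

**(A) Arbitrary times and couplings.** Take any $L\ge2$, any $J,g,t,\rho$, and any bounded range of on-site energies. Let

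$$\hat U=\hat X^{\sf T}e^{-it\hat H_{\rm BH}}\hat X,\qquad\hat X=\exp\Big(-i\sum_j\zeta_j\hat G_j\Big),$$

where the $\hat G_j$ form a basis of the Hermitian two-body terms in Eq. (2). This describes a random switching pulse and its time-reversed copy. There is $\zeta_0>0$ such that every smooth ensemble of $(\epsilon,\zeta)$ supported in $|\zeta|<\zeta_0$ is regular. Hence Eq. (8) holds however weak the pulses are, for integrable, mixed and chaotic motion alike.

**(B) Static random hopping.** Let $V$ be real and static, and let the parameters $\lambda$ be the entries of the static real symmetric matrix $h$. The ensemble is regular for all sufficiently small $t>0$.

**(C) Static on-site disorder only.** Take the model (3) on a chain with $L\ge2$ or a ring with $L\ge4$, with any $J\neq0$, $g$, $t>0$ and $\rho$. There is an open set of on-site energies on which (R1)–(R4) hold and which contains a bifurcation. Consequently,

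$$\liminf_{N\to\infty}\frac{N^{d}\,\bar P(\mathbf n,\mathbf n)}{\ln N}>0,\qquad p_{\rm cl}=\infty.\tag{11}$$

This holds for independent Gaussian $\epsilon_\alpha$ of any nonzero width. It also holds for the uniform distribution on $[0,W]$ used in Ref. [1], once $W$ exceeds a threshold independent of $N$.

The constants can be checked on the amplitude $J_k(N\lambda)$, with unit weight on $|\lambda|<1$. Here $\Delta=\lambda\sin x$ and $y=2x$. Equations (6)–(9) give $a=2/\pi$, $b=(2/\pi)(\gamma_E+3\ln2)$, and

$$N\int_{-1}^1J_k(N\lambda)^2d\lambda=\frac2\pi\Big[\ln 8N+\gamma_E-\sum_{j=1}^{|k|}\frac2{2j-1}\Big]+o(1).$$

The same expression follows from the Weber-Schafheitlin integral [11].

Our limit keeps $L$ and $t$ fixed, and the error is not uniform in time. It therefore does not contradict the factor of two found numerically for few particles at long times [1,3]. We expect $a$ to be small after long chaotic evolution, but do not prove this. For purely static on-site disorder of arbitrary range, the full formula (8) remains conditional on regularity, whereas the bound (11) does not.

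In summary, the CBS peak in Fock space is determined through constant order by the returning mean-field trajectories. Time-reversed pairs contribute twice their classical weight. Where they merge with self-retracing trajectories this weight diverges, and quantum mechanics replaces the divergence by a logarithm of the particle number.

---

## Supplementary material

We first recall the semiclassical calculus that we use. We then evaluate the mean square of an oscillatory integral with an even phase, reduce the propagator to that form, and prove (A)–(C).

*Standard tools.* The following facts are from Refs. [12,13]. A phase $\Phi(x,q)$, with $x\in\mathbb R^r$, is *nondegenerate* if the components of $\partial_x\Phi$ have independent differentials on the critical set $\partial_x\Phi=0$. Equivalently, $(x,q)\mapsto(\partial_x\Phi,q,\partial_q\Phi)$ is an immersion there. The critical set then parametrizes a Lagrangian manifold $\{(q,\partial_q\Phi)\}$.

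A *Lagrangian state* is a finite sum of integrals

$$u[A](q)=\Big(\frac N{2\pi}\Big)^{r/2}\int A(x,q)\,e^{iN\Phi(x,q)}dx\tag{S1}$$

with nondegenerate phases and smooth compactly supported amplitudes expanded in $1/N$. We call the leading part of $|A|^2\delta(\partial_x\Phi)\,dx\,dq$ its *intensity*.

Fourier transforms and multiplication by quadratic phases preserve this class and the intensity. Fixing variables whose differentials are independent on the manifold also preserves the class, and inserts the corresponding delta function into the intensity. A semiclassical operator ${\rm Op}(\chi)$ multiplies the leading amplitude by $\chi(q,\partial_q\Phi)$. It gives $O(N^{-\infty})$ if $\chi$ vanishes near the manifold.

If the parametrization is injective, stationary phase gives

$$\langle u[A],u[A']\rangle=\int A^*A'\,\delta(\partial_x\Phi)\,dx\,dq+O(1/N).\tag{S2}$$

The error is bounded by a product of $C^m$ norms of $A$ and $A'$, for some fixed $m$, uniformly over compact families of such phases.

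In the quadrature representation, $\hat H/N$ is a semiclassical differential operator with Planck constant $1/N$. After a cutoff in the conserved particle number, its propagator is a unitary Fourier integral operator associated with the GPE flow [13]. The passage to the angle representation is also such an operator where all populations are positive; this is the WKB form of the Hermite functions. Taking Fourier coefficients and fixing the total number gives

$$\langle\mathbf m|\hat U|\mathbf n\rangle=(2\pi N)^{-d/2}\,\mathcal K(\mathbf m/N,\mathbf n/N,\lambda)+O(N^{-\infty}).\tag{S3}$$

Here $\mathcal K$ is a Lagrangian state on the manifold $\Gamma$ of trajectories. The momenta conjugate to $(I^{\rm f},I^{\rm i},\lambda)$ are $(\theta^{\rm f},-\theta^{\rm i},\xi)$, and the intensity is $dI^{\rm i}d\theta^{\rm i}d\lambda$. Equation (S3) is the uniform version of the propagator of Ref. [1], valid also at caustics.

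At $f=0$ we have $\hat U^{\sf T}=\hat U$ exactly. Cut out neighbourhoods of $\gamma$ and $\mathcal T\gamma$ with mirror-image cutoffs and lifts of the angles. Their contributions to $\mathcal K$ are then exchanged by $I^{\rm i}\leftrightarrow I^{\rm f}$. We call this property reciprocity.

The gauge phase and the population offsets are of order $1/N$, so they affect only the amplitude. They multiply its leading term by

$$e^{i\kappa\cdot(\theta^{\rm f}-\theta^{\rm i})}\,e^{i\Theta/2},\qquad\kappa=\frac{\mathbf m+\mathbf n}2-N\rho,\qquad\Theta=k\cdot y+f\mathcal J.\tag{S4}$$

The first factor has modulus one and bounded derivatives, and is even under $\mathcal T$. The phase $\Theta$ is odd.

*Integrals with an even phase.* Let $F(x,\mu)$ be smooth and even in $x\in\mathbb R^d$, and put $\Sigma(\mu)=\partial_x^2F(0,\mu)$. Suppose that at $\mu_0$

$$\partial_\mu(\omega'\cdot\Sigma\omega)\ne0\quad\text{for all nonzero }\omega,\omega'\in\ker\Sigma.\tag{S5}$$

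By compactness this holds near $\mu_0$ too. Define $u[A]$ by Eq. (S1) with phase $F$, which may be degenerate at $x=0$.

**Lemma.** Let $A,A'$ be even in $x$ and supported sufficiently close to $(0,\mu_0)$, and put $Q=A^*A'$. Then

$$\langle u[A],u[A']\rangle=a_Q\ln N+b_Q+o(1),$$

where

$$a_Q=\int d\mu\int_{|\omega|=1}d\omega\;Q(0,\mu)\,\delta(\Sigma\omega),\tag{S6}$$

$$b_Q=\lim_{\eta\to0}\Big[2\!\int_{|x|>\eta/2}\!Q\,\delta(\partial_xF)\,dx\,d\mu+\int\!\frac{Q(0,\mu)\,d\mu}{|\det(\Sigma+2i\eta)|}+a_Q\ln\frac{e^{\gamma_E}\eta^3}2\Big].\tag{S7}$$

*Proof.* We may subtract $F(0,\mu)$ from the phase. The rescaled phase $F_r(X,\mu)=r^{-2}F(rX,\mu)$ is then smooth down to $r=0$, where it equals $X\cdot\Sigma X/2$. On any fixed shell $0<c_0\le|X|\le2$ and for small $r$, it has three properties.

(i) It is nondegenerate. At $r=0$, a nonzero vector annihilating $d(\Sigma X)$ at a critical point would violate Eq. (S5). The property is open in $r$.

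(ii) Its full gradient in $(X,\mu)$ is bounded away from zero. At $r=0$ this follows from Eq. (S5) with $\omega=\omega'=X$, and it is again open.

(iii) Two critical points with the same $\mu$ and $\partial_\mu F_r$ satisfy $X'=\pm X$. At $r=0$ they obey $(X-X')\cdot\partial_\mu\Sigma\,(X+X')=0$, so Eq. (S5) applies. For small $r$, compactness puts $X'$ close to $\pm X$. The immersion in (i) is uniformly locally injective, which gives equality.

The equation $\Sigma X=0$ is homogeneous, so by (i) it is also cut out transversally on $|X|=1$. In polar coordinates we therefore have

$$\int_{r<|x|<r+dr}Q\,\delta(\partial_xF)\,dx\,d\mu=[a_Q+O(r)]\,\frac{dr}r.\tag{S8}$$

Put $D=e^{-N\eta|x|^2}$ and split each amplitude as $A=AD+A(1-D)$. The substitution $x=X/\sqrt N$ and dominated convergence give

$$\langle u[AD],u[A'D]\rangle\to\int\frac{Q(0,\mu)\,d\mu}{|\det(\Sigma+2i\eta)|}.\tag{S9}$$

We claim that the other three terms add up to

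$$2\int_{x\neq0}Q\,(1-D^2)\,\delta(\partial_xF)\,dx\,d\mu+O(\eta\ln^2\eta),\tag{S10}$$

uniformly in $N$.

To see this, take a radial dyadic partition of unity. Piece $0$ lies in $\sqrt N|x|\le2$, and piece $j\ge1$ lies in $2^{j-1}\le\sqrt N|x|\le2^{j+1}$. For a pair of pieces $l\le j$, rescale both integration variables by $r=2^j/\sqrt N$. Up to sign, their inner product has the phase

$$4^j\,[F_r(X,\mu)-F_r(X',\mu)],$$

where $X$ belongs to piece $j$. At least one amplitude contains $1-D$, whose rescaled $C^m$ norms are $O(\min(1,4^j\eta))$. Fix a large $j_0$ and distinguish three cases.

- If $j-l\ge j_0$, then $\partial_\mu F_r(X',\mu)=O(4^{-j_0})$. By (ii) we can integrate by parts in $(X,\mu)$ and gain any power of $4^{-j}$. The pair contributes nothing to the integral in Eq. (S10), because the supports are disjoint.
- If $j-l<j_0$ and $l\ge1$, both variables lie in a fixed shell. By (i) and (iii), Eq. (S2) applies with large parameter $4^j$ to each stationary component $X'=\pm X$. The two components contribute equally by evenness. This gives the pair's share of Eq. (S10), with error $O(4^{-j}\min(1,4^j\eta))$.
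- For the finitely many remaining pairs, both the inner product and its share of Eq. (S10) are $O(\eta)$. For the latter, use Eq. (S8).

The total error is at most a constant times

$$\sum_{j\ge0}(j+1)\,4^{-j}\min(1,4^j\eta)=O(\eta\ln^2\eta),$$

which proves the claim.

Now use Eq. (S8) together with

$$2\int_0^R(1-e^{-\tau r^2})\frac{dr}r=\ln(\tau R^2)+\gamma_E+o(1)\qquad(\tau\to\infty),$$

taking $\tau=2N\eta$ and $R=\eta/2$. Let $b_Q(\eta)$ denote the bracket in Eq. (S7). Equations (S9) and (S10) yield

$$\limsup_{N\to\infty}\big|\langle u[A],u[A']\rangle-a_Q\ln N-b_Q(\eta)\big|=O(\eta\ln^2\eta).$$

Hence $b_Q(\eta)$ is Cauchy as $\eta\to0$, and the Lemma follows. All estimates are uniform for amplitudes bounded in $C^\infty$. ∎

*Normal form at a self-retracing trajectory.* Put $\bar I=(I^{\rm f}+I^{\rm i})/2$. The momenta conjugate to $(\bar I,\Delta,\lambda)$ are $(\theta^{\rm f}-\theta^{\rm i},y/2,\xi)$.

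Condition (R2) says that $I^{\rm i}$ is a submersion on the manifold of self-retracing trajectories in $\Gamma$. On that manifold $I^{\rm i}=\bar I$. Thus $\bar I$ is a submersion on $\Gamma$ near $S$, and fixing it gives a Lagrangian state in $(\Delta,\lambda)$.

On any Lagrangian plane, momentum plus $c$ times position is a coordinate system for all but finitely many $c$. We can therefore use

$$x=y/2+c\Delta,\qquad\mu=\xi+c\lambda$$

as local coordinates. Time reversal acts as $x\mapsto-x$.

Multiply the state by $e^{iNc(|\Delta|^2+|\lambda|^2)/2}$ and Fourier transform it. The result is a WKB state with phase $F(x,\mu)$, where $\partial_xF=-\Delta$ and $\partial_\mu F=-\lambda$. Hence $F$ is even in $x$.

Transform back in $x$ alone and set $\Delta=k/N$. Up to a unitary map in $\lambda$, the local contribution to $\mathcal K$ is then

$$u\big[A_0\,e^{i(k\cdot x+f\mathcal J/2)}\big]=u\big[A_0\cos(k\cdot x+f\mathcal J/2)\big],\tag{S11}$$

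because the leading amplitude $A_0$ is even by reciprocity. By the Lemma, lower-order amplitudes change inner products by $O(N^{-1}\ln N)$.

The terms of the Lemma translate as follows. The intensity is

$$|A_0|^2\,d\bar I\,dx\,d\mu=dI^{\rm i}d\theta^{\rm i}d\lambda.$$

On $Z$ we have $x=y/2$, and $|A_0|^2\delta(\partial_xF)\,dx\,d\mu$ equals $\delta(\Delta)\,d\theta\,d\lambda$ away from $S$. On $S=\{x=0\}$,

$$d\Delta=-\Sigma\,dx,\qquad dy=2(1+c\Sigma)\,dx.\tag{S12}$$

The vectors in $\ker\Sigma$ are the $\mathcal T$-odd variations with $d\Delta=0$. These are exactly the solutions of Eq. (5).

Equation (S12) gives $B=-\Sigma C$ with $C=\partial x/\partial\theta$, and $C\omega=\omega$ for $\omega\in\ker\Sigma$. For $\omega,\omega'\in\ker\Sigma$, the differential of $\omega'\cdot B\omega$ along $S$ is therefore $-\omega'\cdot d\Sigma\,\omega$. So (R3) is equivalent to Eq. (S5).

Finally, by Eq. (S12), the quotient density in Eq. (7) is

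$$\frac{|A_0|^2\,d\mu}{|\det[\Sigma-2i\eta(1+c\Sigma)]|}=[1+O(\eta)]\,\frac{|A_0|^2\,d\mu}{|\det(\Sigma+2i\eta)|},$$

as one checks for each eigenvalue of $\Sigma$. Its integral is $O(\ln(1/\eta))$ by Eqs. (S7) and (S8), so the correction vanishes as $\eta\to0$.

*Proof of Eq. (8).* We must evaluate $(2\pi)^{-d}\langle\mathcal K,w\mathcal K\rangle$ in $L^2(d\lambda)$. Choose finitely many nonnegative cutoffs $\chi(\lambda,\xi)$ of small support whose sum equals $w$ near the image of $Z$. Up to $O(N^{-\infty})$, the inner product is the sum of the terms $\langle\mathcal K,{\rm Op}(\chi)\mathcal K\rangle$.

Away from the image of the exceptional set, a cutoff detects only the neighbourhoods of some $\gamma$ and $\mathcal T\gamma$.

If $\gamma\ne\mathcal T\gamma$, then (R1) makes each contribution a Lagrangian state in $\lambda$, with intensity $\delta(\Delta)\,d\theta\,d\lambda$. By reciprocity and Eq. (S4), they combine into one state with amplitude factor $2\cos(\Theta/2)$. Equation (S2) gives

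$$\int\chi\,(1+\cos\Theta)\,\delta(\Delta)\,d\theta\,d\lambda+O(1/N),\tag{S13}$$

where the integral runs over both neighbourhoods.

If $\gamma=\mathcal T\gamma$, apply the Lemma to Eq. (S11). On the critical set, $2Q=\chi|A_0|^2(1+\cos\Theta)$, and $\Theta=0$ on $S$. We obtain the integral (S13) restricted to $|y|>\eta$, the local part of Eq. (7), and the logarithm.

Near the image of the closure of the exceptional set, (R4) excludes bifurcations. There $\mathcal K$ is a finite sum of Lagrangian states in $\lambda$. By Eq. (S2) and the Cauchy-Schwarz inequality, the limiting contribution of a shrinking neighbourhood of this null set tends to zero. So does its classical weight.

Adding the contributions proves Eqs. (8) and (9). The integral in Eq. (8) converges by Eq. (S8), since $1-\cos\Theta=O(|x|^2)$. Equation (S6) integrates $w$ against a positive density on the transversally cut set $\{\Sigma\omega=0,\ |\omega|=1\}$. This gives the criterion for $a>0$. ∎

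*Stability.* Call a parameter value *strictly regular* if (R1)–(R3) hold there and no trajectory is exceptional. This property persists at nearby parameters and under $C^\infty$-small perturbations that respect time reversal.

By compactness, it suffices to check this near each returning trajectory. Near a nonbifurcating one, nondegeneracy and the resulting local injectivity are stable. Near a bifurcating one, (R2) and Eq. (S5) are stable, and (i) gives (R1). Two critical points with equal $(\mu,\partial_\mu F)$ have comparable $|x|$ by (ii), and then agree up to sign by (iii). Bifurcations themselves persist, because $\Sigma\omega=0$ is cut out transversally.

*Proof of (A).* By stability it suffices to prove strict regularity at $\zeta=0$. Let $z$ and $z'$ be the initial points of $\gamma$ and $\mathcal T\gamma$.

The classical pulse Hamiltonians $G$ include all products of two one-body functions. One-body functions supply the constants and local coordinates at every point. They also include

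$$q_z(\psi)=1-|\langle z|\psi\rangle|^2,$$

which vanishes to second order at $z$ and is positive elsewhere.

If $z\neq z'$, take $G$ to be $q_{z'}$ times a one-body function. Its gradient at $z$ is arbitrary and its gradient at $z'$ is zero. The first pulse then displaces the trajectory in any desired direction, while the second has no first-order effect. This proves (R1). If $z=z'$, an arbitrary gradient at $z$ displaces $\psi(t/2)$ arbitrarily, which proves (R2).

For (R3), choose $G=\frac12\delta\theta\cdot Y\delta\theta$ to second order at $z$, with $Y$ any symmetric matrix. This pulse leaves the trajectory in $S$. Put $E=\partial\theta^{\rm f}/\partial\theta^{\rm i}$. Reversibility and symplecticity give $\partial I^{\rm f}/\partial I^{\rm i}=E^{\sf T}$, so the two pulses change $B$ at the rate $E^{\sf T}Y+YE$. By Eq. (5), $\omega'\cdot B\omega$ changes at the rate $2\omega'\cdot Y\omega$, which is nonzero for suitable $Y$.

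Finally, the component of $\xi$ along $G$ is $-G(z)-G(z')$. Take $G=q_zq_{z'}\ge0$. Any trajectory with the same $\xi$ must start at a zero of $G$, that is, at $z$ or $z'$. No trajectory is exceptional. ∎

*Proof of (B).* For small $t$, the variables $\bar I$, $\lambda$ and the midpoint angle $x=(\theta^{\rm i}+\theta^{\rm f})/2$ are coordinates on $\Gamma$. At $\bar I=\rho$ there is thus an even generating function $F(x,\lambda)$ on the torus, with $\Delta=-\partial_xF$ and $\xi=\partial_\lambda F$.

Condition (R2) is then automatic, and strict regularity means three things:

- $F$ is a nondegenerate phase away from $\pi\mathbb Z^d$.
- Equation (S5) holds, with $\mu=\lambda$, at the points of $\pi\mathbb Z^d$.
- Critical points with equal $\partial_\lambda F$ agree up to sign.

These properties are unchanged if we rescale $F$ or add a function of $\lambda$.

We have $F/t=-H(\rho,x)+O(t)$ with all derivatives, so it suffices to examine $H(\rho,x)$. Its derivatives in $h_{\alpha\beta}$ are nonzero multiples of $\cos(x_\alpha-x_\beta)$, and these determine $x$ up to sign.

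For the other two properties we need a pair of sites with

$$(\omega_\alpha-\omega_\beta)\sin(x_\alpha-x_\beta)\ne0,\qquad\text{respectively}\qquad(\omega_\alpha-\omega_\beta)(\omega'_\alpha-\omega'_\beta)\ne0,$$

where $x_1=\omega_1=\omega_1'=0$. The vanishing of each factor defines a partition of the sites into at least two classes. For any two such partitions, some pair of sites is separated by both. ∎

*Proof of (C).* Choose distinct positive integers $\Omega_\alpha$ and a large integer $M$, and write

$$\epsilon_\alpha t=2\pi M\Omega_\alpha+2l_\alpha-gt\rho_\alpha,$$

with $l$ in a bounded set. The one-body matrix is diagonalized by a real orthogonal matrix $1+Y+O(M^{-2})$. Here $Y_{\alpha\beta}=J/(\epsilon_\alpha-\epsilon_\beta)$ on bonds, and the other entries vanish.

In its eigenmodes $v_\alpha$, the interaction is $\frac g2\sum|v_\alpha|^4$, plus $O(1/M)$ multiples of $|v_\alpha|^2{\rm Re}(v_\alpha^*v_\beta)$ with $\alpha\ne\beta$, plus $O(M^{-2})$. In the frame rotating at the frequencies $2\pi M\Omega_\alpha/t$, the $O(1/M)$ terms oscillate at frequencies of order $M$. One integration by parts in time shows that $|v_\alpha|^2$ is conserved up to $O(M^{-2})$. The same estimate holds for all derivatives in the initial data and in $l$.

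Modulo $2\pi$, the angles are $\theta^{\rm i}=x+l+O(1/M)$ and $\theta^{\rm f}=x-l+O(1/M)$. The midpoint angle is therefore again a coordinate, and

$$\Delta_\alpha=4\sum_\beta Y_{\alpha\beta}\sqrt{\rho_\alpha\rho_\beta}\,\sin(l_\alpha-l_\beta)\sin(x_\alpha-x_\beta)+O(M^{-2}).$$

Introduce the bond variables $\varphi_j=x_j-x_{j+1}$ and $\ell_j=l_j-l_{j+1}$. Up to a function of $l$,

$$MF=\sum_jC_j\sin\ell_j\cos\varphi_j+O(1/M),\qquad C_j=\frac{2Jt\sqrt{\rho_j\rho_{j+1}}}{\pi(\Omega_j-\Omega_{j+1})}\neq0.\tag{S14}$$

By stability, it suffices to find one strictly regular parameter value with a bifurcation for the leading term. Put $e_j=C_j\cos\ell_j\cos\varphi_j$.

For the chain, the $\ell_j$ are independent. Take $\ell_1=0$ and $\ell_j=\pi/4$ for $j\ge2$. The critical set consists of circles on which $\varphi_1$ is free and the other $\varphi_j$ equal $0$ or $\pi$. The parameter derivatives are the $e_j$, which determine the circle and $\cos\varphi_1$.

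For the ring, $\sum\ell_j=0$ and $\sum\varphi_j=0$. Take $\ell_1=\ell_2=0$. Since $L\geq4$, we can choose the other $\ell_j$ and the $\Omega_\alpha$ so that, for $j\ge3$, $\sin\ell_j\ne0$ and the numbers $|C_j\cos\ell_j|$ are distinct and nonzero. The critical circles have $\varphi_1$ free and $\varphi_j\in\{0,\pi\}$ for $j\ge3$. The parameter derivatives are the differences $e_j-e_{j'}$. Those with $j,j'\ge3$ determine the circle, and $e_1-e_3$ then determines $\cos\varphi_1$.

In both geometries, critical points are therefore separated up to sign. The kernel of the Hessian is tangent to the circle, and along the circle one parameter derivative equals $C_1\cos\varphi_1$ plus a constant. Its first derivative is nonzero for $\varphi_1\ne0,\pi$, which gives nondegeneracy. Its second derivative is nonzero at $\varphi_1=0,\pi$, which gives Eq. (S5). These last points are bifurcating.

Fix $M$ large. We obtain a bounded open set of positive on-site energies that is strictly regular and contains a bifurcation. Choose a smooth density $w_0$ supported there and positive at the bifurcation. Equation (8) holds for $w_0$ with $a>0$.

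Any Gaussian density is bounded below by a positive multiple of $w_0$, and so is the uniform density on a sufficiently large box. Quantum and classical probabilities are nonnegative, so Eq. (11) follows. ∎

---

[1] T. Engl, J. Dujardin, A. Argüelles, P. Schlagheck, K. Richter, and J. D. Urbina, Phys. Rev. Lett. **112**, 140403 (2014); arXiv:1306.3169.

[2] T. Engl, J. D. Urbina, and K. Richter, Phil. Trans. R. Soc. A **374**, 20150159 (2016).

[3] P. Schlagheck and J. Dujardin, Ann. Phys. (Berlin) **529**, 1600311 (2017).

[4] P. Schlagheck, D. Ullmo, J. D. Urbina, K. Richter, and S. Tomsovic, Phys. Rev. Lett. **123**, 215302 (2019); Q. Hummel and P. Schlagheck, J. Phys. A **55**, 384009 (2022).

[5] J. D. Urbina and K. Richter, arXiv:2604.12745.

[6] M. V. Berry, J. Phys. A **10**, 2061 (1977).

[7] E. Jakeman, J. Opt. Soc. Am. A **5**, 1638 (1988).

[8] M. Brack and J. Roccia, arXiv:0905.0347.

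[9] W. Kirkby, Y. Yee, K. Shi, and D. H. J. O'Dell, arXiv:2102.00288.

[10] H. U. Baranger, R. A. Jalabert, and A. D. Stone, Phys. Rev. Lett. **70**, 3876 (1993).

[11] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Sec. 13.41.

[12] J. J. Duistermaat, Commun. Pure Appl. Math. **27**, 207 (1974).

[13] M. Zworski, *Semiclassical Analysis* (AMS, 2012); V. Guillemin and S. Sternberg, *Semi-Classical Analysis* (International Press, 2013).
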